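\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\HH{\mathcal H}
\def\CC{\mathcal C}
\def\Om{\Omega}
\def\om{\omega}
\def\pa{\partial}
\def\de{\delta}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\va{\varphi}
\def\la{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sharp removability for pseudoconvexity]{The sharp size of removable sets for pseudoconvexity for H\"older boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Om\subset\C^n$ be a bounded domain with $\CC^{k,\al}$ boundary, where $k\in\{0,1\}$ and $0<\al\le1$. We prove that $\Om$ is pseudoconvex as soon as it is locally pseudoconvex outside a closed subset of $\pa\Om$ of zero $(2n-3+k+\al)$-dimensional Hausdorff measure. For all $n\ge2$, $k$ and $\al$, this fails with ``finite'' in place of ``zero''. The case $k=1$ answers a question of Dieu and Thomas. We also treat arbitrary moduli of continuity, and show that closed sets of zero area are removable for Lipschitz boundaries of class $W^{2,1}$.
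\end{abstract}

\maketitle

\section{Introduction and results}

Pseudoconvexity of a domain $\Om\subset\C^n$, $n\ge2$, can be checked one boundary point at a time. It is enough that $\Om$ be \emph{locally pseudoconvex} at each $a\in\pa\Om$, which means that $\Om\cap B(a,r)$ is pseudoconvex for some $r>0$. How many points may be left unchecked? Following Dieu and Thomas \cite{DT}, we call a closed set $F\subset\pa\Om$ \emph{removable} if local pseudoconvexity at the points of $\pa\Om\setminus F$ forces $\Om$ to be pseudoconvex. The punctured ball shows that, with no assumption on $\pa\Om$, not even one point can be neglected.

The problem goes back to Grauert and Remmert \cite{GR}, whose exceptional sets lie in cluster sets of zeros of holomorphic functions. Zaitsev and Zampieri \cite{ZZ} allowed sets of zero $(2n-2)$-dimensional measure, for certain boundaries with edges. The closest result to ours is \cite[Theorem 1.1]{DT}: if $\pa\Om$ is $\CC^{1,1}$, and is $\CC^2$ outside a closed set $F$ of zero $(2n-1)$-dimensional measure, then $F$ is removable. Dieu and Thomas ask whether closed sets of zero $(2n-2+\al)$-dimensional measure are removable for $\CC^{1,\al}$ boundaries, $0<\al<1$, and they show in $\C^2$ that no larger exponent is possible. This would match what is known for harmonic functions \cite{Ca} and for the minimal surface equation \cite{Po}; see \cite{DD} for plurisubharmonic (psh) functions.

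We prove that the answer is yes. The same law holds for Lipschitz and H\"older boundaries, and no additional smoothness is needed outside $F$.

Write points of $\C^n$ as $(w,z)$, with $w=x+iy\in\C$ and $z\in\C^{n-1}$. We say that $\pa\Om$ belongs to a given class if near each boundary point, in suitable holomorphic coordinates, $\Om=\{x<\va(y,z)\}$ with $\va$ in that class. A \emph{modulus} is a continuous, concave, nondecreasing function $\om\not\equiv0$ on $[0,\infty)$ with $\om(0)=0$. The class $\CC^{k,\om}$ consists of the $\CC^k$ functions whose derivatives of order $k$ have modulus of continuity $O(\om)$. We denote by $\HH^h$ the Hausdorff measure with gauge $h$, by $\HH^s$ the one with gauge $r^s$, and by $\la_m$ the Lebesgue measure on $\R^m$.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$, $n\ge2$, be a bounded domain with $\CC^{k,\om}$ boundary, where $k\in\{0,1\}$ and $\om$ is a modulus. Suppose that there is a closed set $F\subset\pa\Om$ such that
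\begin{itemize}
\item $\Om$ is locally pseudoconvex at every point of $\pa\Om\setminus F$;
\item $\HH^h(F)=0$, where $h(r)=r^{2n-3+k}\om(r)$.
\end{itemize}
Then $\Om$ is pseudoconvex.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<\al\le1$. A closed subset $F$ of the boundary of a bounded domain $\Om\subset\C^n$ is removable in each of the following cases:
\[
\begin{array}{ll}
\pa\Om\in\CC^{0}, & F \text{ has $\sigma$-finite $\HH^{2n-3}$ measure};\\
\pa\Om\in\CC^{0,\al}, & \HH^{2n-3+\al}(F)=0;\\
\pa\Om\in\CC^{1}, & F \text{ has $\sigma$-finite $\HH^{2n-2}$ measure};\\
\pa\Om\in\CC^{1,\al}, & \HH^{2n-2+\al}(F)=0.
\end{array}
\]
\end{corollary}

For the first and third lines, note that a compact $\CC^k$ boundary is $\CC^{k,\om}$ for some modulus $\om$, and that $h(r)=o(r^{2n-3+k})$.

For sets of zero area, the hypothesis $\CC^{1,1}$ can also be weakened in the Sobolev scale. This was done in \cite[Proposition 3.1]{DT} for $n=2$ and the class $\CC^{1,\al}\cap W^{2,p}$, with $p>3$ and $\al>3/p$. We reach the endpoint.

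\begin{theorem}\label{sob}
Let $\Om\subset\C^n$, $n\ge2$, be a bounded domain with boundary of class $\CC^{0,1}\cap W^{2,1}$. Then every closed set $F\subset\pa\Om$ with $\HH^{2n-1}(F)=0$ is removable.
\end{theorem}

Both theorems are proved in Section \ref{n2} and Section \ref{n3}. The exponents cannot be improved.

\begin{proposition}\label{sharp}
Let $n\ge2$, $k\in\{0,1\}$ and $0<\al\le1$. There exist a bounded non-pseudoconvex domain $\Om\subset\C^n$ with $\CC^{k,\al}$ boundary and a compact set $F\subset\pa\Om$ such that $\HH^{2n-3+k+\al}(F)<\infty$ and $\pa\Om\setminus F$ is real analytic and strictly pseudoconvex.
\end{proposition}

The example with $k=0$, $\al=1$ also shows that Theorem \ref{sob} fails if the second derivatives of $\va$ are only assumed to be measures.

The proofs do not use the Levi form of $\pa\Om$. If a domain in $\C^2$ is not pseudoconvex, we solve an obstacle problem to obtain a psh function $u\ge0$ which vanishes outside $\Om$, is Lipschitz in $w$, and has Monge--Amp\`ere mass on $F$. The regularity of $\pa\Om$ then bounds the mass of small balls. The use of obstacle problems in removability questions is due, for quasilinear equations, to Kilpel\"ainen and Zhong \cite{KZ}. The main difficulty here is that forcing $u$ to be Lipschitz in $w$ creates mass away from the boundary. We discard that mass by means of a holomorphic weight in $\pa u/\pa w$, in the spirit of the classical proof of Kolmogorov's inequality for conjugate functions.

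We leave one borderline case open. The Zygmund class, which appears in the examples of \cite{DT}, has modulus $r\log(1/r)$, so Theorem \ref{main} applies to it with $h(r)=r^{2n-2}\log(1/r)$. We do not know whether the logarithm is needed.

\section{Use of plurisubharmonic test functions}\label{test}

Let $V\subset\R\times\C^{n-1}$ be an open ball, with points $\xi=(y,z)$, and let $\va$ be continuous on $\overline V$. We identify $\C^n$ with $\R_x\times(\R\times\C^{n-1})_\xi$ and set
\[
\Om_\va:=\{\xi\in V,\ x<\va(\xi)\},\qquad A_\va:=\{\xi\in V,\ x\ge\va(\xi)\}.
\]
When $n=2$, we call $a\in A_\va$ an \emph{obstruction point} if there is a $\CC^2$ strictly psh function near $a$ whose restriction to $A_\va$ has a local maximum at $a$. The next lemma is a form of the well-known local maximum property, see \cite{Sl}.

\begin{lemma}\label{locmax}
An obstruction point lies on the graph of $\va$, and $\Om_\va$ is not locally pseudoconvex there.
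\end{lemma}

\begin{proof}
A strictly psh function has no local maximum in an open set, so the point lies on the graph. Take it as the origin. By Taylor's formula there is a holomorphic polynomial $Q$ with $Q(0)=0$ and $\Re Q(p)\le-c|p|^2$ on $A_\va\cap\overline B(0,r)$, where $c>0$ and $r$ is any small number. As $0$ is not isolated in $A_\va$, $Q$ is not constant.

For $0<t\le1$, the curves $\{Q=t\}\cap\overline B(0,r)$ lie in $\Om_\va$, and their boundaries lie in the compact subset $\{|p|=r,\ Q(p)\in[0,1]\}$ of $\Om_\va$. Since $Q$ is an open map, these curves come arbitrarily close to $0$. By the maximum principle, $\Om_\va\cap B(0,r')$ has no psh exhaustion function for any $r'>r$.
\end{proof}

For the converse we use \cite[Theorem 4.1.25]{Ho}:

\begin{lemma}\label{hor}
If an open set $D\subset\C^n$ is not pseudoconvex, there exist $a\in\pa D$, a real quadratic polynomial $q$ with $q(a)=0$, $dq(a)\ne0$, and a vector $t$ with $\pa q(a)\cdot t=0$, such that the Levi form of $q$ is negative at $t$ and $D$ contains $\{q<0\}$ near $a$.
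\end{lemma}

Write $z=(z_1,\tau)\in\C\times\C^{n-2}$ and $\va_\tau(y,z_1):=\va(y,z_1,\tau)$. If $n=2$, the variable $\tau$ is absent.

\begin{lemma}\label{slices}
Suppose that $\Om_\va$ is not locally pseudoconvex at some point of the graph of $\va$. Then, after a unitary change of the variable $z$, the set $A_{\va_\tau}\subset\C^2$ has an obstruction point for every $\tau$ in a nonempty open subset of $\C^{n-2}$.
\end{lemma}

\begin{proof}
Let $U=I\times V'$ contain the given point, where $V'\Subset V$ is a ball and $I\supset\va(\overline V)$ is a bounded open interval. The $j$-Lipschitz functions
\[
\va^j(\xi):=\min_{\eta\in\overline V}\big(\va(\eta)+j|\xi-\eta|\big)
\]
increase to $\va$. For $j$ large and $\xi\in V'$, the minimum is attained in $V$. An increasing union of pseudoconvex open sets is pseudoconvex, so $D:=U\cap\Om_{\va^j}$ is not pseudoconvex for some such $j$. Let $a,q,t$ be given by Lemma \ref{hor}.

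If $a$ were in $\pa U$, then $q$ would be nonnegative near $a$ on a closed half-space bounded by a supporting hyperplane of the convex set $U$. Its Hessian would then be nonnegative on its tangent hyperplane, contrary to the choice of $t$. So $a=(\va^j(\xi),\xi)$ with $\xi\in V'$. Near $a$ we have $q\ge0$ on $A_{\va^j}$, which contains an open cone with vertex $a$ around the positive $x$ direction. Hence $q_x(a)>0$.

Let $\eta$ realize the minimum defining $\va^j(\xi)$, and put $b:=(\va(\eta),\eta)$. Translation by $a-b$ maps $A_\va$ near $b$ into $A_{\va^j}$. So we may translate $q$ and take $b$ as the origin, to get $q(0)=0$, $q_w(0)\neq0$, and $q\ge0$ on $A_\va$ near $0$. In particular $t$ is not parallel to the $w$-axis. After a unitary change of $z$, we have $t\in\{\tau=0\}$.

Put $\rho:=-q+Mq^2-c|p|^2$, with $M$ large and $c>0$ small. On a small closed ball $\overline B=\overline B(0,R)$, the function $\rho$ is strictly psh along the planes $\{\tau=\mathrm{const}\}$, and $\rho\le-c|p|^2$ on $A_\va\cap\overline B$. The point of the graph above $(0,0,\tau)$ tends to $0$ with $\tau$. So for small $\tau$ the maximum of $\rho$ on the corresponding slice of $A_\va\cap\overline B$ exceeds $-cR^2$, and it is attained in the open ball.
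\end{proof}

\section{The case of dimension $2$}\label{n2}

In this section $n=2$ and $A:=A_\va$. We fix a relatively closed subset $F$ of the graph of $\va$ over $V$, and assume that $\Om_\va$ is locally pseudoconvex at all other points of that graph.

We use the Monge--Amp\`ere operator of Bedford and Taylor \cite{BT} on continuous psh functions. It is local, and weakly continuous under locally uniform convergence. For $v\in\CC^{1,1}$, the measure $(dd^cv)^2$ is a fixed positive multiple of $J(v)\la_4$, where
\[
J(v):=v_{w\bar w}v_{z\bar z}-v_{w\bar z}v_{z\bar w}.
\]

\subsection{A weighted Monge--Amp\`ere identity.}

\begin{lemma}\label{weight}
Let $\rho$ be smooth on a closed ball $\overline B$, and let $v\in\CC^{1,1}(B)$ be equal to $\rho$ outside a compact subset of $B$. For every entire function $W$,
\[
\int_BW(2v_w)J(v)\,d\la_4=\int_BW(2\rho_w)J(\rho)\,d\la_4 .
\]
\end{lemma}

\begin{proof}
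Let $Y$ be entire with $Y'(s)=W(2s)$. If $v$ is smooth, then
\[
W(2v_w)J(v)=\pa_{\bar w}\big(Y(v_w)v_{z\bar z}\big)-\pa_{\bar z}\big(Y(v_w)v_{z\bar w}\big),
\]
and the divergence theorem applies. In general, mollify $v-\rho$ and use dominated convergence.
\end{proof}

We shall take $W(\sigma):=(5+\sigma)^2-12$. It satisfies
\begin{equation}\label{W}
\begin{cases}
\Re W(\sigma)\ge3&\text{if }|\sigma|\le1,\\
\Re W(\sigma)\le100&\text{if }|\sigma|\le5,\\
\Re W(\sigma)\le0&\text{if }|\sigma|=5\text{ and }\Re\sigma\le1.
\end{cases}
\end{equation}
For the last line, note that $\Re W(\sigma)=2(5+\Re\sigma)\Re\sigma-12$ when $|\sigma|=5$.

\subsection{A measure on the exceptional set.}

\begin{proposition}\label{key}
Suppose that $A$ has an obstruction point. Then there are a ball $B\Subset\R\times V$, a compact set $F_0\subset F\cap B$ and a continuous psh function $u\ge0$ on $B$ such that:
\begin{enumerate}
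\item $u=0$ on $A\cap B$;
\item $u$ is $5$-Lipschitz in $w$, and is Lipschitz in $(w,z)$ if $\va$ is Lipschitz;
\item $(dd^cu)^2(F_0)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the obstruction point as the origin. Put $B_j:=B(0,jR)$ with $R$ small, $A':=A\cap\overline B_4$ and $F_0:=F\cap\overline B_1$. We shall have $B=B_3$.

\smallskip\noindent{\it Step 1.} The obstacle.

Take the second order Taylor polynomial of the test function, subtract its value at $0$ and a small multiple of $|p|^2$, and multiply by a small constant. This gives a strictly psh polynomial $\rho_0$ with
\[
\rho_0(0)=0,\qquad|\nabla\rho_0|\le1\text{ on }\overline B_4,\qquad\rho_0\le-c|p|^2\text{ on }A'.
\]
Let $\chi\in\CC_c^\infty(B_2)$ satisfy $0\le\chi\le1$, and $\chi=1$ on $B_1$. Put $\rho:=\rho_0+\de$ and $\underline\rho:=\rho-2\de\chi$. We fix $\de>0$ so small that $2\de\le cR^2$, $\underline\rho$ is psh, and $|\nabla\underline\rho|\le2$ on $\overline B_4$. Then
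\begin{equation}\label{room}
\underline\rho\le-\de\text{ on }A',\qquad\rho\le-\de\text{ on }A'\setminus B_1 .
\end{equation}
For $0<\eps<2\de/25$, define the nonnegative $\CC^{1,1}$ function
\[
\kappa_\eps(w,z):=m_\eps(w)+\frac{|z|^2}{\eps},\qquad
m_\eps(w):=\begin{cases}|w|^2/\eps&\text{if }|w|\le5\eps/2,\\5|w|-25\eps/4&\text{if }|w|\ge5\eps/2.\end{cases}
\]
Note that $m_\eps$ is $5$-Lipschitz and $\kappa_\eps(p)\ge5|p|-\de$. Our obstacle is the continuous function
\[
f_\eps(p):=\min\Big\{\rho(p),\ \min_{a\in A'}\kappa_\eps(p-a)\Big\},\qquad p\in B_4 .
\]
By \eqref{room} and the gradient bounds, $\underline\rho\le f_\eps\le\rho$. For the same reasons, if $f_\eps(p)<\rho(p)$, then $f_\eps(p)=\kappa_\eps(p-a)$ with $a\in A\cap B_1$.

Let $\om_0$ be a modulus of continuity of $\va$. There is $r_0\in(0,R)$, independent of $\eps$, such that for $p\in B_3$, $v=(\zeta,\eta)$ with $|v|<r_0$, and $0\le t<r_0$,
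\begin{align}
f_\eps(p+v)&\le f_\eps(p)+5|\zeta|+5\om_0(|\eta|)+|\eta|,\label{a}\\
f_\eps(p+(t,0))&\le f_\eps(p)+t,\label{b}\\
f_\eps(p+v)+f_\eps(p-v)&\le2f_\eps(p)+C_\eps|v|^2.\label{c}
\end{align}
If $f_\eps(p)=\rho(p)$, these follow from $f_\eps\le\rho$. Otherwise $f_\eps(p)=\kappa_\eps(p-a)$ with $a\in A\cap B_1$. We then bound the left-hand sides by using, respectively, the points $a+(\om_0(|\eta|),\eta)$, $a+(t,0)$ and $a$ of $A'$.

\smallskip\noindent{\it Step 2.} The envelope.

Let $\Psi=\Psi_\eps$ be the largest psh function on $B_4$ lying below $f_\eps$. Then $\underline\rho\le\Psi\le f_\eps\le\rho$, so $\Psi=f_\eps=\rho$ outside $B_2$.

We claim that $\Psi$ also satisfies \eqref{a}--\eqref{c}. This is the translation argument of Walsh \cite{Wa} and Bedford--Taylor \cite{BT}. Each of the inequalities has the form
\[
\tfrac12\big(f_\eps(\cdot+v_1)+f_\eps(\cdot+v_2)\big)-\gamma\le f_\eps\quad\text{on }B_3,
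\]
with $\gamma$ constant. So the psh function $\tilde\Psi:=\frac12(\Psi(\cdot+v_1)+\Psi(\cdot+v_2))-\gamma$ lies below $f_\eps$ on $B_3$, and therefore below $\Psi$ on $B_3\setminus B_2$. Thus $\max(\Psi,\tilde\Psi)$, extended by $\Psi$, is a psh minorant of $f_\eps$ on $B_4$. Hence $\tilde\Psi\le\Psi$, as claimed.

By \eqref{a}, the functions $\Psi_\eps$ are equicontinuous on $B_3$. By \eqref{c}, the real Hessian of $\Psi$ is bounded above. Its trace is nonnegative, so it is bounded and $\Psi\in\CC^{1,1}$. Since $2\Psi_w=\Psi_x-i\Psi_y$, \eqref{a} and \eqref{b} give
\begin{equation}\label{halfdisc}
|2\Psi_w|\le5,\qquad\Re(2\Psi_w)\le1 .
\end{equation}

\smallskip\noindent{\it Step 3.} A lower bound for the mass.

Let $O_\eps:=\{\Psi<\rho\}\subset B_2$. We have $\Psi(0)\le\kappa_\eps(0)=0$ and $\rho(0)=\de$. By equicontinuity, $O_\eps$ contains a ball about $0$ which does not depend on $\eps$. Outside $O_\eps$, the first and second derivatives of $\Psi$ and $\rho$ agree almost everywhere. As $|2\rho_w|\le1$, Lemma \ref{weight} and \eqref{W} yield
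\[
\int_{O_\eps}\Re W(2\Psi_w)J(\Psi)\,d\la_4=\int_{O_\eps}\Re W(2\rho_w)J(\rho)\,d\la_4\ge c_1,
\]
with $c_1>0$ independent of $\eps$.

Almost everywhere, $\Psi$ has a second order Taylor expansion, whose complex Hessian is positive semidefinite. Let $G_\eps$ be the set of points of $O_\eps$ where this expansion exists, $J(\Psi)>0$, and $\Re W(2\Psi_w)>0$. By \eqref{W} and \eqref{halfdisc},
\begin{equation}\label{mass}
\int_{G_\eps}J(\Psi)\,d\la_4\ge\frac{c_1}{100},\qquad\text{and}\qquad|2\Psi_w|<5\ \text{ on }G_\eps .
\end{equation}

\smallskip\noindent{\it Step 4.} The set $G_\eps$ is close to $F_0$.

Fix $p\in G_\eps$, and let $T(v)$ be the second order Taylor polynomial of $\Psi(p+v)$. For small $\gamma>0$, the polynomial $T_\gamma(v):=T(v)-2\gamma|v|^2$ is strictly psh.

First, $\Psi(p)=f_\eps(p)$. Otherwise, for small $r$, the function $T_\gamma+\gamma r^2$ would lie below $f_\eps(p+\cdot)$ for $|v|\le r$, below $\Psi(p+\cdot)$ near $|v|=r$, and above it at $v=0$. Gluing the maximum of the two would contradict the definition of $\Psi$.

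Hence $\Psi(p)=\kappa_\eps(p-a)\ge0$ for some $a\in A\cap B_1$. Write $p-a=(\zeta,\eta)$. The function $\kappa_\eps(\cdot-a)-\Psi$ is nonnegative and vanishes at $p$, so $|\nabla m_\eps(\zeta)|=|2\Psi_w(p)|<5$. This forces $|\zeta|<5\eps/2$. Also $|\eta|^2\le\eps\Psi(p)\le\eps\sup_{B_4}\rho$. Thus $|p-a|\le C\sqrt\eps$.

Finally, if $v$ is small and $a+v\in A$, then
\[
T_\gamma(v)\le\Psi(p+v)\le\kappa_\eps\big((p+v)-(a+v)\big)=\Psi(p)=T_\gamma(0).
\]
So $a$ is an obstruction point, and $a\in F_0$ by Lemma \ref{locmax}. We have shown that
\begin{equation}\label{near}
G_\eps\subset\{\Psi_\eps\ge0\}\cap\{\dist(\cdot,F_0)\le C\sqrt\eps\}.
\end{equation}

\smallskip\noindent{\it Step 5.} Passing to the limit.

Let $u_\eps:=\max(\Psi_\eps,-\eps)$. Along some sequence $\eps\to0$, these functions converge locally uniformly on $B_3$ to a continuous psh function $u\ge0$. Since $\Psi_\eps\le0$ on $A\cap B_3$, (1) holds, and (2) follows from \eqref{a}.

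By \eqref{near}, $u_\eps=\Psi_\eps$ near $G_\eps$. So by \eqref{mass} there is $c_2>0$ such that, for each small $r>0$, the compact set $\{\dist(\cdot,F_0)\le r\}$ has $(dd^cu_\eps)^2$-measure at least $c_2$ once $\eps$ is small. By weak convergence, its $(dd^cu)^2$-measure is at least $c_2$. Letting $r\to0$ gives (3).
\end{proof}

\subsection{Local result.}

\begin{proposition}\label{local}
Suppose that $A$ has an obstruction point.
\begin{enumerate}
\item If $\va\in\CC^{k,\om}$, $k\in\{0,1\}$, then $\HH^{h_2}(F)>0$, where $h_2(r)=r^{1+k}\om(r)$.
\item If $\va\in\CC^{0,1}\cap W^{2,1}$, then the projection of $F$ to $V$ has positive $\la_3$-measure.
\end{enumerate}
\end{proposition}

Let $u$, $B$, $F_0$ be as in Proposition \ref{key}, and put $\mu:=(dd^cu)^2$. For Lipschitz boundaries we use the following estimate.

\begin{lemma}\label{layer}
Suppose that $\va$ is Lipschitz. Let $\psi\ge\va$ be smooth on an open set $G\subset V$, let $\chi\in\CC_c^\infty(G)$ with $0\le\chi\le1$, and let $\eps>0$. If
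$S:=\{\xi\in\supp\chi,\ 0\le\psi(\xi)-x\le\eps\}$ is contained in $B$, then
\[
\mu\big(\{\chi(\xi)=1,\ 0\le\psi(\xi)-x\le\eps/2\}\big)\le C\int_{\supp\chi}\big(|D^2\psi|+\eps|D^2\chi|\big)\,d\la_3,
\]
where $C$ depends only on the Lipschitz constant of $u$.
\end{lemma}

\begin{proof}
For $\phi\in\CC_c^2(B)$, mollifying $u$ and integrating by parts gives the standard formula (compare \cite{Bl})
\[
\int\phi\,d\mu=-\int du\wedge d^cu\wedge dd^c\phi .
\]
Let $\Theta(t):=\max(t-\frac14,0)^3$ and $v:=\chi-(\psi-x)/\eps$. Near any point of $B\cap(\R\times G)$ outside $S$, either $u$ or $\Theta(v)$ vanishes identically. Apply the formula to $\Theta(v)$ times a cut-off function equal to $1$ near $S$; both integrals then reduce to integrals over $S$. By convexity, $dd^c\Theta(v)\ge\Theta'(v)\,dd^cv$, and $0\le\Theta'(v)\le3$ on $S$. Since $du\wedge d^cu$ is a bounded positive form,
\[
\int_S\Theta(v)\,d\mu\le C\int_S\big(|D^2\chi|+\eps^{-1}|D^2\psi|\big)\,d\la_4 .
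\]
Integrate in $x$, and note that $\Theta(v)\ge1/64$ on the set in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Since $\mu(F_0)>0$, (1) follows from the mass distribution principle once we show that
\begin{equation}\label{growth}
\mu(B(p,r))\le Ch_2(r)\quad\text{or just}\quad\mu(F_0\cap B(p,r))\le Ch_2(r)
\end{equation}
for all $p=(w_0,z_0)\in F_0$ and all $r$ below a fixed threshold. By concavity, $\om(3r)\le3\om(r)$ and $r\le C\om(r)$.

\smallskip\noindent{\it The case $k=0$.} For $|z-z_0|\le3r$, the point $(w_0+C\om(r),z)$ lies in $A$, so $u$ vanishes there. As $u$ is Lipschitz in $w$, we get $0\le u\le C\om(r)$ on $B(p,3r)$.

The psh function $v(w,z):=u(w_0,z)$ satisfies $(dd^cv)^2=0$, and $|u-v|\le15r$ on $B(p,3r)$. Take $\phi\in\CC_c^\infty(B(p,2r))$ with $\phi\geq0$, $\phi=1$ on $B(p,r)$ and $|D^2\phi|\le Cr^{-2}$. As in the Chern--Levine--Nirenberg inequality,
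\begin{align*}
\mu(B(p,r))&\le\int\phi\,\big((dd^cu)^2-(dd^cv)^2\big)=\int(u-v)\,dd^c\phi\wedge dd^c(u+v)\\
&\le\frac Cr\int_{B(p,2r)}\Delta(u+v)\le Cr\sup_{B(p,3r)}(u+v)\le Cr\,\om(r).
\end{align*}

\smallskip\noindent{\it The case $k=1$.} Let $\xi_0$ be the projection of $p$, and let $\ell$ be the affine function tangent to $\va$ at $\xi_0$. On $G:=B(\xi_0,3r)$ we have $|\va-\ell|\le\gamma:=Cr\om(r)$. Apply Lemma \ref{layer} with $\psi=\ell+\gamma$ and $\eps=4\gamma$, and with $\chi=1$ on $B(\xi_0,r)$, $|D^2\chi|\le Cr^{-2}$. On $F_0\cap B(p,r)$ we have $0\le\psi-x\le\eps/2$. Therefore
\[
\mu(F_0\cap B(p,r))\le C\gamma r\le Cr^2\om(r).
\]
This proves \eqref{growth} in both cases.

\smallskip\noindent{\it The Sobolev case.} Let $K$ be the projection of $F_0$, let $G\Subset V$ be a small open neighborhood of $K$, and take $\chi\in\CC_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Let $L>0$ be a Lipschitz constant for $\va$, and let $\theta_\de$ be a standard mollifier supported in $B(0,\de)$. Then $\psi:=\va*\theta_\de+L\de$ satisfies $\va\le\psi\le\va+2L\de$. Apply Lemma \ref{layer} with $\eps=4L\de$, and let $\de\to0$:
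\[
\mu(F_0)\le C\int_G|D^2\va|\,d\la_3 .
\]
If $\la_3(K)=0$, the right-hand side can be made arbitrarily small by shrinking $G$, which contradicts $\mu(F_0)>0$.
\end{proof}

\section{The higher dimensional case}\label{n3}

We now prove Theorems \ref{main} and \ref{sob} for all $n\ge2$. As in \cite{DT}, we restrict to generic two-dimensional slices; ours are parallel planes. For $n=2$ there is only one slice and no slicing argument is needed.

Suppose that $\Om$ is not pseudoconvex. Then it fails to be locally pseudoconvex at some boundary point. Near that point, choose coordinates in which $\Om$ coincides with $\Om_\va$, and replace $F$ by its part in the graph of $\va$ over $V$. The hypotheses on $F$ are preserved, since the change of coordinates is locally bi-Lipschitz.

By Lemma \ref{slices}, we may assume that $A_{\va_\tau}$ has an obstruction point for all $\tau$ in a nonempty open set. Let $F_\tau\subset\C^2$ be the slice of $F$ at $\tau$. Sections of pseudoconvex sets by complex planes are pseudoconvex, so $\Om_{\va_\tau}$ is locally pseudoconvex at the points of its graph outside $F_\tau$. Thus Proposition \ref{local} applies to each of these slices.

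In the situation of Theorem \ref{main}, $\va_\tau\in\CC^{k,\om}$ and $h(r)=r^{2n-4}h_2(r)$. For each $m\geq1$, cover $F$ by balls $B(p_i,r_i)$ with $\sum_ih(r_i)<2^{-m}$. Let $\tau_i$ be the $\tau$-coordinate of $p_i$, and set
\[
\Phi_m(\tau):=\sum_{i:\,|\tau-\tau_i|<r_i}h_2(r_i).
\]
Then $\int\Phi_m\,d\la_{2n-4}\le C2^{-m}$, so $\Phi_m(\tau)\to0$ for almost every $\tau$. The balls counted in $\Phi_m(\tau)$ cover $F_\tau$. Hence $\HH^{h_2}(F_\tau)=0$ for almost every $\tau$, which contradicts Proposition \ref{local}(1).

In the situation of Theorem \ref{sob}, the projection of $F$ to $V$ is $\la_{2n-1}$-null. By Fubini's theorem, for almost every $\tau$ the projection of $F_\tau$ is $\la_3$-null and $\va_\tau\in\CC^{0,1}\cap W^{2,1}$. This contradicts Proposition \ref{local}(2). \qed

\section{Examples}

\subsection{Proof of Proposition \ref{sharp}.}

Put $s:=k+\al$. If $s=2$, take any smoothly bounded non-pseudoconvex domain, and $F=\pa\Om$. (For $n=2$, a nowhere dense non-removable set is given in \cite[Proposition 1.2]{DT}.) For $s<2$ we use Hartogs domains, following \cite[Section 5.2]{DT}.

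\begin{lemma}\label{pot}
Let $0<s=k+\al<2$. There exist a compact set $E\subset\D$ with $\HH^s(E)<\infty$ and a subharmonic function $g$ on $\C$, locally of class $\CC^{k,\al}$, such that $g$ is harmonic on $\C\setminus E$ but not on $\C$, and $g|_E$ is Lipschitz.
\end{lemma}

The last property matters when $s<1$, because lifting $E$ to the graph of a H\"older function can increase its dimension. Granting the lemma, let
\begin{align*}
\Om&:=\{(\zeta,Z)\in\C\times\C^{n-1}:|\zeta|^2+e^{-g(\zeta)}|Z|^2<1\},\\
F&:=\pa\Om\cap(E\times\C^{n-1}).
\end{align*}
Near $\zeta\notin E$ we can write $g=2\Re G$ with $G$ holomorphic. The map $(\zeta,Z)\mapsto(\zeta,e^{-G(\zeta)}Z)$ then identifies $\Om$ locally with the unit ball, so $\pa\Om\setminus F$ is real analytic and strictly pseudoconvex. At a point of $F$ we have $Z\ne0$. After a rotation of $Z$ we can solve for $\Re Z_1$, which shows that $\pa\Om$ is of class $\CC^{k,\al}$.

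The set $F$ is a Lipschitz image of the product of $E$ with the sphere $S^{2n-3}$. Hence $\HH^{2n-3+s}(F)<\infty$. If $\Om$ were pseudoconvex, $-g-\log(1-|\zeta|^2)$ would be subharmonic on $\D$. This is impossible, because $\Delta g$ is a nonzero positive measure carried by a set of zero area. \qed

\subsection{Proof of Lemma \ref{pot}.}

For $1<s<2$, take $E\subset\D$ compact with $0<\HH^s(E)<\infty$. By Frostman's lemma it carries a probability measure $\nu$ with $\nu(B(\zeta,r))\le Cr^s$. The logarithmic potential $g$ of $\nu$ is of class $\CC^{1,s-1}$, see \cite{Ca}.

For $s=1$, take $E=\{|\zeta|=1/2\}$ and $g=\log^+|2\zeta|$. The resulting boundary is Lipschitz and its second derivatives are measures, as announced in the introduction.

Now let $0<s<1$. We build $g$ vanishing on $E$ by composing polynomials. Put $N_j:=2^{j+j_0}$ and $L_j:=N_j^{1/s-1}$ for $j\ge1$, with $j_0$ so large that $L_j\ge4$. Note that $\sum1/L_j<\infty$. Define
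\[
Q_j(\eta):=L_j(\eta^{N_j}-1),\qquad P_0(\zeta):=\zeta,\qquad P_j:=Q_j\circ P_{j-1}.
\]
The degree of $P_j$ is $d_j:=N_1\cdots N_j$. Set $\de_j:=d_j^{-1/s}$ and $E_j:=\{|P_j|\le2\}$.

If $|Q_j(\eta)|\le2$, then $|\eta^{N_j}-1|\le2/L_j\le1/2$. It follows that $1/2\le|\eta|\le3/2$ and that $|Q_j'(\eta)|/N_j^{1/s}\in[1-2/L_j,\,1+2/L_j]$. Hence the sets $E_j$ decrease, and by the chain rule
\begin{equation}\label{dist}
C^{-1}\le\de_j|P_j'|\le C\quad\text{on }E_j .
\end{equation}
So $E_j$ is the union of the images of the disc $\{|\eta|\le2\}$ under $d_j$ inverse branches of $P_j$, and each image has diameter at most $C\de_j$. Therefore $E:=\bigcap_jE_j$ satisfies $\HH^s(E)<\infty$.

Let $g_j:=d_j^{-1}\log^+(|P_j|/2)$. The function
\[
N_j^{-1}\log^+(|Q_j(\eta)|/2)-\log^+(|\eta|/2)
\]
is bounded and harmonic for $|\eta|>2$. For $|\eta|\le2$ it lies between $0$ and a constant independent of $j$, so the same bounds hold everywhere. Thus $g_j$ increases uniformly to a limit $g$, with $0\le g-g_j\le C/d_j$. This limit is continuous, subharmonic and nonnegative. It vanishes on $E$, is harmonic off $E$, and is not constant. In particular it is not harmonic on $\C$.

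We claim that
\begin{equation}\label{hold}
g(\zeta)\le C|\zeta-\zeta_0|^s\qquad\text{for }\zeta_0\in E,\ |\zeta-\zeta_0|\le1 .
\end{equation}
Choose $j$ with $\de_{j+1}<|\zeta-\zeta_0|\le\de_j$, and write
\[
N:=N_{j+1},\qquad t:=|\zeta-\zeta_0|/\de_j\le1,\qquad T:=|\zeta-\zeta_0|/\de_{j+1}=L_{j+1}Nt>1 .
\]
By \eqref{dist} and the maximum principle, $|P_j'/P_j|\le C/\de_j$ off $E_j$. So $\log^+(|P_j|/2)$ is $C/\de_j$-Lipschitz, and $|P_j|\le C$ on $B(\zeta_0,2\de_j)$. Cauchy's estimate gives $|\eta-\eta_0|\le Ct$, where $\eta:=P_j(\zeta)$ and $\eta_0:=P_j(\zeta_0)$. Since $|\eta_0|\ge1/2$ and $|\eta_0^N|\le3/2$,
\[
|P_{j+1}(\zeta)|\le2+L_{j+1}|\eta^N-\eta_0^N|\le2+CTe^{CNt}.
\]
Now $Nt\le Nt^s=T^s$, so $\log^+|P_{j+1}(\zeta)|\le CT^s$. Consequently
\[
g(\zeta)\le g_{j+1}(\zeta)+C/d_{j+1}\le CT^s/d_{j+1}=C|\zeta-\zeta_0|^s,
\]
which is \eqref{hold}.

The gradient estimate for nonnegative harmonic functions now gives $|\nabla g|\le C\dist(\cdot,E)^{s-1}$ off $E$, near $E$. Together with \eqref{hold}, this shows that $g$ is locally of class $\CC^{0,s}$. Finally, a dilation brings $E$ inside $\D$. \qed

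\end{document}
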